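\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\Ru}{\mathscr R_u}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dn}{\det\nolimits^{1/n}}

\begin{document}

\title[Regularity of parallel refractors]{Regularity of parallel refractors by a three-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karakhanyan's theorem on the interior $C^2$ regularity of surfaces that refract a parallel beam onto a prescribed target. The second derivatives are bounded by one maximum principle argument, applied to the weak solution itself. No approximating solutions are constructed, so the proof needs no Dirichlet problem, boundary estimate, continuity method or comparison principle for weak solutions.
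\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Light leaves a bounded domain $\U\subset\R^n\times\{0\}$ in the direction $e_{n+1}$ with intensity $f$. It crosses the graph $\Gamma_u$ of a function $u:\U\to\R$, passing from refractive index $n_1$ to index $n_2<n_1$, and travels on to a receiver
\[
\Sigma=\{Z\in\R^{n+1}:\psi(Z)=0\},\qquad \psi\ \text{smooth}.
\]

\subsection*{Problem}{\it Choose $u$ so that the refracted light illuminates a given target $\V\subset\Sigma$ with a given intensity $g$.}

\medskip

Put $\eps=n_1/n_2>1$, $m=\eps^2-1$ and $\kappa=m/\eps^2$. For a target consisting of one point $Z=(z,Z^{n+1})$, the problem is solved by the hyperboloids with focus $Z$,
\begin{equation}\label{hyp}
H(x,a,Z)=Z^{n+1}-a\eps-\sqrt{a^2+\frac{|x-z|^2}{m}},\qquad a>0 .
\end{equation}
For a general target, Karakhanyan \cite{K} constructed weak solutions as envelopes of hyperboloids. His main result, \cite[Theorem D]{K}, gives conditions under which they are of class $C^2$. Our purpose is to prove this result in a simpler way.

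\section{Main theorems}

A hyperboloid $H$ \emph{supports} $u$ at $x_0$ if $H\ge u$ in $\U$ and $H(x_0)=u(x_0)$. Let $\Ru(x_0)$ be the set of $Z\in\V$ that are foci of such hyperboloids, and let $\Ru(E)=\bigcup_{x\in E}\Ru(x)$. The function $u$ is \emph{admissible} if $\Ru(x)\neq\emptyset$ for all $x\in\U$. An \emph{$A$-type weak solution} is an admissible function such that
\begin{equation}\label{weak}
\int_Ef\,dx=\int_{\Ru(E)}g\,d\Hn\qquad\text{for all Borel sets }E\subset\U .
\end{equation}
The definition in \cite{K} also contains a boundary condition, which we do not need.

At a point where the surface has slope $p\in\B=\{p\in\R^n:m|p|^2<1\}$, the refracted ray has direction
\[
V(p)=\Big(p,\ \frac{1+\eps^2q}{m}\Big),\qquad
q=\sqrt{1-\kappa(1+|p|^2)}=\frac1\eps\sqrt{1-m|p|^2}.
\]
We impose three conditions at each $X\in\Gamma_u$. The first is visibility:
\begin{equation}\label{vis}
\nabla\psi(Z)\cdot(X-Z)>0\qquad\text{for all }Z\in\Sigma .
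\end{equation}
Thus $X\notin\Sigma$, and along a ray from $X$ the function $\psi$ has negative derivative at every zero. The ray therefore meets $\Sigma$ at most once, and transversally. When the ray with direction $V(p)$ does meet $\Sigma$, we write the intersection as
\[
Z(X,p)=X+\frac{V(p)}{k(X,p)},\qquad k(X,p)>0 .
\]
The other two conditions are the $R$-convexity of the target and the condition A3 of Ma, Trudinger and Wang \cite{MTW}:
\begin{gather}
P(X)=\{p\in\B: Z(X,p)\in\V\}\quad\text{is convex},\label{Rconv}\\
D_p^2k(X,p)>0\qquad\text{for all }p\in P(X).\label{A3}
\end{gather}

\begin{AAA}
Let $\V$ be a bounded domain in $\Sigma$, or the closure of one. Let $f$ be positive and $C^2$ in $\U$, and let $g$ be positive and $C^2$ in an open subset of $\Sigma$ containing $\V$. If $u$ is an $A$-type weak solution and \eqref{vis}--\eqref{A3} hold on $\Gamma_u$, then $u\in C^2(\U)$. Moreover, $D^2u$ is H\"older continuous near every point of $\U$.
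\end{AAA}

This is \cite[Theorem D]{K}, where the conditions are imposed in a region containing $\Gamma_u$. They correspond as follows. Condition \eqref{vis} is \cite[(2.4)]{K}. Condition \cite[(2.6)]{K} asks that the rays whose slopes $p$ lie on a line meet $\V$ in a connected set. This gives \eqref{Rconv}, because $p$ is a continuous function of $Z$ by \eqref{inverse} below. The hypothesis $\operatorname{dist}(\U,\V)>0$ and the uniform bounds on $f,g$ are not needed.

The curvature hypothesis \cite[(2.8)]{K} needs an interpretation, since it is stated without a basis for the second fundamental form of $\Sigma$. It is introduced there, and used, as a reformulation of the A3 inequality \cite[(6.5)]{K}, and we understand it in that sense. Section \ref{ssec-A3} shows that it then becomes \eqref{A3}, and gives the basis and the orientation for which the reformulation is exact.

The analytic part of Theorem A does not involve optics. For a $C^1$ function $w$ we write $j(x)=(x,w(x),Dw(x))$.

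\begin{BBB}
Let $w$ be convex and $C^1$ near $0\in\R^n$. Let the symmetric matrix $A(x,s,p)$ and the function $b(x,s,p)>0$ be $C^2$ near $j(0)$, and suppose that
\begin{equation}\label{MTW}
D^2_p(A\xi\cdot\xi)[\eta,\eta]>0\quad\text{at }j(0),\qquad\text{for all nonzero }\xi\perp\eta .
\end{equation}
Assume that near the origin
\begin{itemize}
\item[(i)] $D^2w-A(j)\ge0$ and $\dn(D^2w-A(j))\ge b(j)$ almost everywhere;
\item[(ii)] for every $\varphi\in C^2$, we have $\dn(D^2\varphi-A(j))\le b(j)$ at each local minimum point of $w-\varphi$ at which $D^2\varphi-A(j)>0$.
\end{itemize}
Then $w\in C^{2,\alpha}$ near the origin, for some $\alpha>0$.
\end{BBB}

The proof in \cite{K} follows the scheme of \cite{MTW}. One mollifies $u$ and solves a Dirichlet problem classically in a small ball, which requires estimates up to the boundary and the continuity method. One then applies an interior a priori estimate to these solutions, and identifies their limit with $u$ by a comparison argument. Trudinger \cite{T1}, \cite[Theorem 3.2]{T2} developed this scheme for generated Jacobian equations. Rankin \cite{Ra} reached Dini continuous data, again passing to weak solutions through the Dirichlet problem. For optimal transport, Brendle, L\'eger, McCann and Rankin \cite{BLMR} gave a geometric proof of the a priori estimate, which applies to maps already known to be smooth.

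We replace the whole scheme, the a priori estimate included, by Proposition \ref{prop}. It bounds the gap between $w$ and its chords. At a point where the bound fails most, a weighted average of two translates of $w$ touches $w$ from below. If the weight is allowed to vary with $x$, then A3 and Minkowski's determinant inequality make this average a strict subsolution, contrary to (ii).

Several ingredients are known. Maximum principles for the gap between a function and its chords go back to Korevaar \cite{Ko} and Kennington \cite{Ke}; see \cite{ALL} for viscosity solutions. Ishii and Lions \cite{IL} used three points to prove semiconcavity. The gain that we draw from A3 is a finite difference version of the one in \cite{MTW}. We have not seen these ideas combined to prove regularity under A3. The preparatory steps are short versions of familiar ones. The Jacobian is computed as in \cite{T1}. Lemma \ref{lem-global} is Loeper's local-to-global property \cite{Lo}, obtained for refractors from the geometry of quadrics in \cite{GT,AGT}. Lemma \ref{lem-super} adapts the passage from Aleksandrov to viscosity solutions \cite{C}, and differentiability under A3 is due to \cite{Lo,TW}.

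Section \ref{sec-not} lists the classical results that we quote. Sections \ref{sec-form}--\ref{sec-weak} verify the hypotheses of Theorem B for $w=-u$. Section \ref{sec-B}, which is independent of them, proves Theorem B, and Section \ref{sec-A} deduces Theorem A.

\section{Notations and standard facts}\label{sec-not}

\begin{tabbing}
$B_r(x)$, $B_r$\hspace{1.2cm}\= open balls in $\R^n$ with centres $x$ and $0$,\\
$\Hn$\> surface measure on $\Sigma$,\\
$\p u(x)$\> the superdifferential of a concave function $u$,\\
$\xi\odot\eta$\> $\frac12(\xi\otimes\eta+\eta\otimes\xi)$,\\
$D^2F[\eta,\eta]$\> the second derivative of $F$ in the direction $\eta$.
\end{tabbing}

\begin{itemize}
\item[(F1)] For a finite concave function, $\p u(x)$ is the convex hull of the limits of $Du(x_i)$ as $x_i\to x$ through points of differentiability. If $\p u$ is single valued in an open set, then $u$ is $C^1$ there \cite[\S25]{Ro}.
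\item[(F2)] (Aleksandrov) The gradient of a convex function is differentiable almost everywhere. Its derivative is the density of the absolutely continuous part of the distributional Hessian, which is a nonnegative matrix valued measure \cite[Theorem 14.25]{V}.
\item[(F3)] (Minkowski) On nonnegative symmetric matrices, $\dn$ is concave and superadditive.
\item[(F4)] (Evans, Krylov, Caffarelli) Let $F(N,x)$ be uniformly elliptic and concave in $N$, with $|F(N,x)-F(N,y)|\le C|x-y|$. Then viscosity solutions of $F(D^2w,x)=0$ are locally $C^{2,\alpha}$ for some $\alpha>0$ \cite[Theorems 6.6 and 8.1]{CC}. A $C^{1,1}$ function that solves the equation almost everywhere is a viscosity solution \cite{Li}.
\end{itemize}

\section{Main formulae}\label{sec-form}

\subsection{Hyperboloids through a point}
Suppose that \eqref{hyp} passes through $X=(x,s)$ with slope $p$, and write the value of the square root at $x$ as $1/(mk)$. Differentiation gives $p=k(z-x)\in\B$, and then
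\begin{equation}\label{param}
a=\frac{\eps q}{mk},\qquad Z=X+\frac{V(p)}k,\qquad D^2H(x)=-k(\Id-m\,p\otimes p)<0 .
\end{equation}
Conversely, for any $X$, $p\in\B$ and $k>0$, these values of $a$ and $Z$ give a hyperboloid through $X$ with slope $p$. Since $m|p|^2=1-\eps^2q^2$, we have $|V|=\eps(1+q)/m$, so $\eps|V|-V^{n+1}=1$. Hence $k$ and $p$ are smooth functions of the pair $X\ne Z$:
\begin{equation}\label{inverse}
\frac1k=\eps|Z-X|-(Z^{n+1}-s),\qquad p=k(z-x).
\end{equation}
We denote by $H_{X,p}$ the hyperboloid with $k=k(X,p)$. For $X\in\Gamma_u$ it is the only hyperboloid through $X$ with slope $p$ and focus on $\Sigma$.

\subsection{The Jacobian}
Fix $X_0\in\Gamma_u$ and $p_0$ such that $Z(X_0,p_0)$ is defined. By transversality and the implicit function theorem, the equation $\psi(X+V(p)/k)=0$ defines $k$, $Z$ and $H_{X,p}$ smoothly for all $(X,p)$ near $(X_0,p_0)$, whether or not $X\in\Gamma_u$. By \eqref{inverse}, $Z(X,\cdot)$ has a smooth left inverse, so it is a local diffeomorphism into $\Sigma$. Set
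\[
A=k(\Id-m\,p\otimes p),\qquad J=\sqrt{\det (Z_p^TZ_p)}>0,\qquad b=\Big(\frac{f(x)}{g(Z)J}\Big)^{1/n}.
\]
If $p_0\in P(X_0)$, then $A$ and $b$ are $C^2$ near $(X_0,p_0)$, and $b>0$.

For a $C^1$ function $\varphi$ put $Z_\varphi=Z(x,\varphi,D\varphi)$. If $\varphi$ is one of the $H_{X,p}$, then $Z_\varphi$ is constant. Differentiating this fact and using \eqref{param} gives $Z_x+Z_s\otimes p=Z_pA$. So for any $\varphi$, wherever $D\varphi$ is differentiable,
\begin{equation}\label{jac}
DZ_\varphi=-Z_p\,W[\varphi],\qquad\text{where}\quad W[\varphi]=-D^2\varphi-A(x,\varphi,D\varphi).
\end{equation}
In particular, the Jacobian of $Z_\varphi$ is $J\,|\det W[\varphi]|$.

\subsection{The A3 condition}\label{ssec-A3}
If $\xi\perp\eta$, then $p\cdot\xi$ does not change as $p$ moves in the direction $\eta$. Therefore
\begin{equation}\label{A3eq}
D_p^2(A\xi\cdot\xi)[\eta,\eta]=D^2_pk[\eta,\eta]\,\big(|\xi|^2-m(p\cdot\xi)^2\big),
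\end{equation}
and the last factor is positive for $\xi\neq0$.

The rest of this subsection serves only for comparison with \cite{K}. In terms of the stretch function $t=|Z-X|$ we have $k=(q+1)/(\eps\kappa t)$. So the matrix $G$ of \cite[(6.1)]{K} is $\eps\kappa A$, and by \eqref{A3eq} the form in \cite[(6.5)]{K} has the required sign exactly when $D^2_pk[\eta,\eta]>0$. Next let $\nu$ be the unit normal of $\Sigma$ with $\nu\cdot(Z-X)>0$. Differentiate $k(Z-X)=V$ twice in $p$ and take the normal component:
\[
-\kappa\,\big(\nu\cdot(Z-X)\big)D_p^2k=\kappa k\,(\nu\cdot D^2_pZ)+\frac\kappa q\,\nu^{n+1}\Big(\Id+\kappa\frac{p\otimes p}{q^2}\Big).
\]
The right side is the matrix that \cite[(2.8)]{K} requires to be negative, provided $\Sigma$ is oriented by $\nu$ and its second fundamental form is written in the basis $(\kappa tk^3)^{1/2}Z_{p_i}$. This is the orientation of \cite[Section 7.2]{K}. The basis used there has to be replaced by the present one for (2.8) to agree with (6.5).

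\section{Admissible functions}

In this section and the next, $u$ is as in Theorem A. Being an infimum of hyperboloids, $u$ extends to a concave function on $\R^n$ with Lipschitz constant at most $m^{-1/2}$. For $x_0\in\U$ we write $X_0=(x_0,u(x_0))$.

\begin{lemma}\label{lem-global}
If $p\in\p u(x_0)$, then $p\in\B\cap\ol{P(X_0)}$, the point $Z(X_0,p)$ is defined and lies in $\ol\V$, and $H_{X_0,p}$ supports $u$ at $x_0$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperboloid through $X_0$ with parameters $p\in\B$ and $k>0$. For $x\in\U$ put $y=x-x_0$, $\tau=u(x)-u(x_0)$ and $R=1/(mk)$. The inequality $u(x)\le H(x)$ reads
\[
R-\tau\ \ge\ \sqrt{a^2+|x-z|^2/m}=\sqrt{R^2-2R\,p\cdot y+|y|^2/m}.
\]
After squaring it becomes
\begin{equation}\label{quad}
\tau\le p\cdot y-\frac k2\big(|y|^2-m\tau^2\big).
\end{equation}
The two are equivalent. Indeed, \eqref{quad} with $\tau>R$ would give
\[
\tau\ge R+\sqrt{a^2+|x-z|^2/m}>m^{-1/2}\big(|x_0-z|+|x-z|\big)\ge m^{-1/2}|y|,
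\]
contrary to the Lipschitz bound. That bound also gives $|y|^2-m\tau^2\ge0$.

Let $P^*=\{p\in\B:Z(X_0,p)\in\ol\V\}$. Since $\ol\V$ is compact, $X_0\notin\ol\V$, and $Z(X_0,\cdot)$ is a local diffeomorphism, we have $P^*=\B\cap\ol{P(X_0)}$. So $P^*$ is convex by \eqref{Rconv}, and $k(X_0,\cdot)$ is convex on it by \eqref{A3}. With $k=k(X_0,p)$, the right side of \eqref{quad} is then concave in $p$. Hence the set
\[
Q=\{p\in P^*: H_{X_0,p}\text{ supports $u$ at }x_0\}
\]
is convex. We must show that $\p u(x_0)\subset Q$.

First, $\p u(x_0)\subset\B$. To see this, let $p\in\p u(x_0)$ and let $p'\in\B$ be the slope of a supporting hyperboloid at $x_0-\lambda p$, with $\lambda>0$ small. Monotonicity of $\p u$ gives $(p'-p)\cdot p\ge0$, so $|p|\le|p'|$.

By (F1) it now suffices to consider $p=\lim Du(x_i)$ with $x_i\to x_0$. Take supporting hyperboloids at $x_i$ with foci $Z_i\in\V$. Their slopes are $Du(x_i)$. Along a subsequence $Z_i\to Z\in\ol\V$, and their parameters $k_i$ converge to some $k>0$ by \eqref{inverse}. Passing to the limit in \eqref{param} and \eqref{quad}, we find $Z=Z(X_0,p)$ and $p\in Q$.
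\end{proof}

\section{$A$-type weak solutions}\label{sec-weak}

\begin{lemma}\label{lem-super}
Let $\varphi\in C^2$ satisfy $\varphi\ge u$ near $x_0$, with equality at $x_0$. If $p_0=D\varphi(x_0)\in P(X_0)$ and $W[\varphi](x_0)>0$, then $\dn W[\varphi](x_0)\le b(X_0,p_0)$.
\end{lemma}

\begin{proof}
Adding $|x-x_0|^4$, we may assume that $\varphi>u$ near $x_0$ except at $x_0$. For $y$ near $x_0$ and small $\tau\ge0$, put $Z_\tau=Z_{\varphi-\tau}$, and let $H=H(\cdot,a,Z_\tau(y))$ be the hyperboloid tangent to $\varphi-\tau$ at $y$. For $y=x_0$ and $\tau=0$ we have $D^2(H-\varphi)(x_0)=W[\varphi](x_0)>0$. By continuity, \eqref{jac} and the inverse function theorem, there is a closed ball $B$ about $x_0$ such that, for all $y\in B$ and all small $\tau$,
\[
H-\varphi\ \text{ is convex in }B,\qquad a>\tau,\qquad Z_\tau\ \text{ is injective in }B.
\]
If $\V$ is open, we also arrange that $Z_\tau(B)\subset\V$.

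The sets $E_\tau=\{x\in B:u>\varphi-\tau\}$ shrink to $x_0$ as $\tau\downarrow0$, and are open for small $\tau>0$. Let $y\in E_\tau$. Convexity gives $H\ge\varphi-\tau$ in $B$, so
\[
H\ge u-\tau\ \text{ in }B,\qquad H\ge u\ \text{ in }B\setminus E_\tau,\qquad H(y)<u(y).
\]
Raise $H$ by decreasing $a$, keeping the focus fixed. Since $\p_aH<-1$, for some $a'\in[a-\tau,a)$ the hyperboloid $H(\cdot,a',Z_\tau(y))$ lies above $u$ in $B$ and touches it at a point of $E_\tau$. Its slope there is a supergradient of $u$, and its focus is on $\Sigma$. By Lemma \ref{lem-global} it supports $u$ and its focus lies in $\ol\V$. So the focus lies in $\V$, whether $\V$ is open or closed.

Thus $Z_\tau(E_\tau)\subset\Ru(E_\tau)$. By change of variables and \eqref{weak},
\[
\int_{E_\tau}g(Z_\tau)\,J\,|\det W[\varphi-\tau]|\,dx\le\int_{E_\tau}f\,dx .
\]
Divide by $|E_\tau|$ and let $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem-C1}
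We have $u\in C^1(\U)$. Consequently $Du(x)\in P(x,u(x))$ and $\Ru(x)=\{Z_u(x)\}$ for every $x\in\U$.
\end{lemma}

\begin{proof}
By admissibility, $\p u(x_0)$ contains some $p_0\in P(X_0)$. Suppose it also contains $p_1\ne p_0$. By Lemma \ref{lem-global}, both $H_i=H_{X_0,p_i}$ support $u$. The segment $[p_0,p_1)$ lies in the convex set $P(X_0)$: if $\V$ is closed this set contains $p_1$, and otherwise it is open and its closure contains $p_1$. So the midpoint $p$ belongs to $P(X_0)$, and by \eqref{A3}
\[
\gamma=\tfrac12\big(k(X_0,p_0)+k(X_0,p_1)\big)-k(X_0,p)>0 .
\]
For any $L>0$, the function $\varphi=\frac12(H_0+H_1)-L(H_1-H_0)^2$ satisfies $\varphi\ge\min(H_0,H_1)\ge u$ near $x_0$. At $x_0$ we have $\varphi=u$, $D\varphi=p$ and
\[
W[\varphi]=\tfrac12\big(A(X_0,p_0)+A(X_0,p_1)\big)-A(X_0,p)+2L\,(p_1-p_0)\otimes(p_1-p_0).
\]
On vectors $\xi\perp p_1-p_0$ this form equals $\gamma(|\xi|^2-m(p\cdot\xi)^2)$, which is positive definite. Hence $W[\varphi]>0$ for large $L$, and $\det W[\varphi]\to\infty$ as $L\to\infty$. This contradicts Lemma \ref{lem-super}. Now apply (F1).
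\end{proof}

\begin{lemma}\label{lem-sub}
Almost everywhere in $\U$, $W[u]\ge0$ and $\dn W[u]\ge b(x,u,Du)$.
\end{lemma}

\begin{proof}
By (F2) it suffices to consider a point $x$ where $Du$ is differentiable. A supporting hyperboloid at $x$ gives $W[u](x)\ge0$. The set $\Ru(B_\rho(x))=Z_u(B_\rho(x))$ lies within distance $o(\rho)$ of the ellipsoid $Z_u(x)+DZ_u(x)B_\rho$. By \eqref{jac} its $\Hn$ measure is at most $(J\det W[u](x)+o(1))|B_\rho|$. Take $E=B_\rho(x)$ in \eqref{weak} and let $\rho\to0$. This gives $f\le g(Z_u)\,J\det W[u]$ at $x$.
\end{proof}

\section{Proof of Theorem B}\label{sec-B}

On pairs of unit vectors, the form in \eqref{MTW} is positive where $\xi\cdot\eta=0$. By compactness it becomes positive everywhere after adding $C(\xi\cdot\eta)^2$ with $C$ large. So there are $c_0>0$ and a closed ball $\mathcal O$ about $j(0)$, of diameter at most $1$, in which $A$ and $b>0$ are $C^2$ and
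\begin{equation}\label{coerc}
D^2_pA[\eta,\eta]\ge4c_0|\eta|^2\Id-C\,\eta\otimes\eta\qquad\text{for all }\eta\in\R^n .
\end{equation}
Fix $r\in(0,1)$ such that $j(\ol{B_{2r}})\subset\mathcal O$ and (i), (ii) hold in $B_{2r}$. From now on $C$ denotes constants depending only on $n,A,b$ and $\mathcal O$.

For $M>2/r$ define $\mu(x)=M(r^2-|x|^2)^{-2}$ in $B_r$. Differentiation shows that
\begin{equation}\label{mu}
\mu\ge M,\qquad |D\mu|+|D^2\mu|\le\frac{C\mu^2}M,\qquad|D\mu|^2\le\frac{16\mu^3}{M}.
\end{equation}

\subsection{The three-point estimate}

\begin{proposition}\label{prop}
If $M$ is large enough, then for all $x\in B_r$, $|h|\le r$ and $\theta\in[0,1]$,
\begin{multline*}
\Phi(x,h,\theta):=(1-\theta)\,w(x-\theta h)+\theta\, w(x+(1-\theta)h)\\
-w(x)-\tfrac12\theta(1-\theta)\mu(x)|h|^2\le0 .
\end{multline*}
\end{proposition}

\begin{proof}
Write $x_-=x-\theta h$, $x_+=x_-+h$ and $d=Dw(x_+)-Dw(x_-)$, so that $|d|\le1$. By convexity,
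\begin{equation}\label{chord}
0\le(1-\theta)w(x_-)+\theta w(x_+)-w(x)\le\theta(1-\theta)\,d\cdot h .
\end{equation}
Hence $\Phi\le\theta(1-\theta)|h|(1-\frac12\mu|h|)\le1/\mu$, and $1/\mu\to0$ at $\p B_r$. Suppose that $\sup\Phi>0$. Then the supremum is attained at some $(x_0,h,\theta_0)$ with $x_0\in B_r$, $0<\theta_0<1$ and $0<|h|<2/M<r$.

From now on $x_\pm$ and $d$ refer to this point. Put $j_0=j(x_0)$, $j_\pm=j(x_\pm)$, $\mu_0=\mu(x_0)$ and
\[
e=h/|h|,\qquad\delta=\theta_0(1-\theta_0)|d|^2\le\tfrac14 .
\]
A bar denotes the average over $x_-,x_+$ with weights $1-\theta_0,\theta_0$. For example, $\ol A=(1-\theta_0)A(j_-)+\theta_0A(j_+)$.

\smallskip
1) \emph{The gain from A3.} The equations $D_h\Phi=0$ and $D_x\Phi=0$ read
\[
d=\mu_0h,\qquad \ol{Dw}-Dw(x_0)=\frac{\delta}{2\mu_0^2}D\mu(x_0).
\]
In particular $\delta>0$ and $|h|\le|d|/M$. Also $\ol x=x_0$, and $0\le\ol w-w(x_0)\le\delta/\mu_0$ by \eqref{chord}. Together with \eqref{mu} this gives
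\[
|\,\ol j-j_0|\le C\delta/M,\qquad |j_+-j_--(0,0,d)|\le C|d|/M .
\]
Let $F$ be either $b$ or $A\xi\cdot\xi$ with $|\xi|=1$. By the error formula for linear interpolation, there is $j^*\in[j_-,j_+]\subset\mathcal O$ such that
\begin{align*}
\ol F&=F(\,\ol j\,)+\tfrac12\theta_0(1-\theta_0)D^2F(j^*)[j_+-j_-,j_+-j_-]\\
&\ge F(j_0)+\tfrac12\delta\,D_p^2F(j^*)[e,e]-C\delta/M .
\end{align*}
Using \eqref{coerc}, we obtain
\begin{equation}\label{gain}
\ol A-A(j_0)\ge\delta\big(2c_0-C/M\big)\Id-C\delta\,e\otimes e,\qquad\ol b\ge b(j_0)-C\delta .
\end{equation}

\smallskip
2) \emph{The test function.} To gain in the direction $e$ as well, we keep $h$ fixed and let the weight vary. For $\sigma\in(0,\delta]$ to be chosen, set
\[
\theta(x)=\theta_0+\frac{\sigma}{|h|}\,e\cdot(x-x_0),\qquad y_-(x)=x-\theta(x)h,\qquad y_+(x)=y_-(x)+h .
\]
The maps $y_\pm$ are affine, with $y_\pm(x_0)=x_\pm$ and derivative $T=\Id-\sigma\,e\otimes e$.

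Let a subscript $\rho$ on $w$, $A\circ j$ or $b\circ j$ denote mollification at scale $\rho$. By (F2), $D^2w_\rho$ dominates the mollification of the pointwise Hessian of $w$. So (i), (F3) and Jensen's inequality give
\begin{equation}\label{moll}
W_\rho:=D^2w_\rho-(A\circ j)_\rho\ge0,\qquad\dn W_\rho\ge(b\circ j)_\rho .
\end{equation}
Near $x_0$, with $\theta=\theta(x)$, define the smooth function
\[
\varphi^\rho=(1-\theta)w_\rho(y_-)+\theta w_\rho(y_+)-\tfrac12\theta(1-\theta)\mu|h|^2-|x-x_0|^4 .
\]
As $\rho\to0$, the difference $\varphi^\rho-w$ converges uniformly to $\Phi(x,h,\theta(x))-|x-x_0|^4$, which has a strict local maximum at $x_0$. Hence $w-\varphi^\rho$ has local minima at points $x^\rho\to x_0$. Since $j$ is continuous, the product rule gives, at $x^\rho$ and as $\rho\to0$,
\begin{equation}\label{hess}
D^2\varphi^\rho-A(j)=T\big[(1-\theta)W_\rho(y_-)+\theta W_\rho(y_+)\big]T+N+o(1).
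\end{equation}
Here $N=T\ol AT-A(j_0)+S$, and
\begin{align*}
S&=2D\theta\odot Td-\tfrac12|h|^2D^2\big[\theta(1-\theta)\mu\big](x_0)\\
&=\sigma(2-\sigma)\mu_0\,e\otimes e-(1-2\theta_0)\sigma|h|\,e\odot D\mu(x_0)-\frac{\delta}{2\mu_0^2}D^2\mu(x_0).
\end{align*}

\smallskip
3) \emph{The contradiction.} Since $\mu_0|h|=|d|\le1$, \eqref{mu} gives $|h|^2|D\mu(x_0)|^2\le16\mu_0/M$. By Cauchy's inequality,
\[
\pm|h|\,e\odot D\mu(x_0)\le\frac{\mu_0}2\,e\otimes e+\frac8M\Id .
\]
As $\sigma\le\delta\le\frac14$, it follows that $S\ge\sigma M\,e\otimes e-(C\delta/M)\Id$. Combining this with \eqref{gain} and $|T\ol AT-\ol A|\le C\sigma$, we get
\[
N\ge\big(2c_0\delta-C\sigma-C\delta/M\big)\Id+(\sigma M-C\delta)\,e\otimes e .
\]
Choose $\sigma=c_1\delta$, where $c_1\in(0,1]$ satisfies $Cc_1\le c_0/2$. For $M$ large, depending only on $C,c_0,c_1$, we then have
\[
N\ge\delta\big(c_0\Id+\tfrac12c_1M\,e\otimes e\big).
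\]
So the matrix \eqref{hess} is positive definite for small $\rho$, and (ii) applies at $x^\rho$. Use (F3), \eqref{moll} and $\det T=1-\sigma$, and let $\rho\to0$. With \eqref{gain} this yields
\begin{align*}
b(j_0)&\ge(1-\sigma)^{2/n}\,\ol b+\dn N\\
&\ge b(j_0)-C\delta+\delta\big(\tfrac12c_0^{n-1}c_1M\big)^{1/n}.
\end{align*}
Since $\delta>0$, and $C,c_0,c_1$ do not depend on $M$, this is false for large $M$.
\end{proof}

\subsection{Uniform ellipticity}
Fix $M$ as in Proposition \ref{prop} and let $K=\sup_{B_{r/2}}\mu$. The proposition shows that $\frac K2|x|^2-w$ is convex in $B_{r/2}$. As $w$ is convex too, $w\in C^{1,1}(B_{r/2})$. Thus $A\circ j$ and $b\circ j$ are Lipschitz there.

By (i), the matrix $W=D^2w-A(j)$ is positive definite almost everywhere. At a point $x$ of twice differentiability with $W(x)>0$, apply (ii) to the second order Taylor polynomial of $w$ minus $\lambda|\cdot-x|^2$, and let $\lambda\downarrow0$. Together with (i) this gives $\dn W=b(j)$ almost everywhere. Since $W$ is bounded and $b$ has a positive lower bound, the eigenvalues of $b(j)W^{-1}$ lie in a fixed interval $[1/L,L]$. Define
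\[
F(N,x)=\min_\Lambda\ \frac1n\operatorname{tr}\big[\Lambda\big(N-A(j(x))\big)\big]-b(j(x)),
\]
where $\Lambda$ ranges over the symmetric matrices with determinant $1$ and eigenvalues in $[1/L,L]$. The arithmetic-geometric mean inequality gives $\frac1n\operatorname{tr}(\Lambda W)\ge\dn W$, with equality for $\Lambda=b(j)W^{-1}$. Hence $F(D^2w,x)=0$ almost everywhere in $B_{r/2}$. The operator $F$ satisfies the hypotheses of (F4), and Theorem B follows.\qed

\section{Proof of Theorem A}\label{sec-A}

Take any point of $\U$ as the origin. The function $w=-u$ is convex, and it is $C^1$ by Lemma \ref{lem-C1}. The same lemma gives $Du(0)\in P(0,u(0))$. So the coefficients $A(x,-s,-p)$ and $b(x,-s,-p)>0$ from Section \ref{sec-form} are $C^2$ near $j(0)$. They satisfy \eqref{MTW} by \eqref{A3} and \eqref{A3eq}. Hypothesis (i) is Lemma \ref{lem-sub}. Hypothesis (ii) is Lemma \ref{lem-super}, applied to $-\varphi$ plus a constant. By Theorem B, $u$ is $C^{2,\alpha}$ near the origin.\qed

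\end{document}
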